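\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pm}{\mathcal P^{\mathfrak m}}
\newcommand{\CC}{\mathcal C}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mot}{\operatorname{mot}}

\begin{document}
\title[The maximal weight of Feynman periods]{The maximal weight of Feynman periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borinsky and Schnetz conjectured that the $h$-loop periods of six-dimensional $\phi^3$ theory have maximal weight $2h-3$, which is the weight of the zig-zag periods of $\phi^4$ theory. We show that this is false for every $h\geq 8$, and we find the true answer. The largest weight of a massless motivic Feynman period with $h\geq 3$ loops, over all graphs, all numerators and all even dimensions, is $\max\{2h-3,\,3h-10\}$. The upper bound comes from the Hodge theory of linear spaces of symmetric matrices. To attain it we construct zig-zag graphs in every even dimension $\geq 4$.
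\end{abstract}
\maketitle

\section{Introduction}
In 2022 Borinsky and Schnetz \cite{BoS} computed all the periods of six-dimensional $\phi^3$ theory up to six loops, and most of those at seven loops. They found no weight larger than that of the zig-zag period with the same number of loops \cite{BK,ZZ}, and conjectured that this persists to all orders. We determine the maximal weight at every loop order, and find that the pattern ends at seven loops. The proof is set in Brown's theory of motivic periods \cite{BrNotes,BrCosmic} and uses the graph motives of Bloch, Esnault and Kreimer \cite{BEK}.

\subsection{Statement of the theorem}
Let $G$ be a connected graph with $N\geq 2$ edges and $h$ loops. Give each edge $e$ a variable $\alpha_e$. The graph polynomial of $G$ and its dual are
$$
\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e\ ,\qquad \Phi_G=\sum_{T}\prod_{e\in T}\alpha_e\ ,
$$
where $T$ runs through the spanning trees of $G$. Write $\Delta\subset\Pro^{N-1}(\R)$ for the positive coordinate simplex, and $\Omega=\sum_i(-1)^i\alpha_i\,d\alpha_1\wedge\ldots\widehat{d\alpha_i}\ldots\wedge d\alpha_N$. A (massless) \emph{Feynman period} of $G$ is an absolutely convergent integral
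\begin{equation}\label{period}
\int_\Delta \frac{f\,\Omega}{\Psi_G^k}\ ,
\end{equation}
where $k\geq 1$ is an integer and $f\in\Q[\alpha_1,\ldots,\alpha_N]$ is homogeneous of degree $kh-N$. Allowing all $k$ and $f$ covers every even space-time dimension, as well as the numerators produced by particles with spin.

Each integral \eqref{period} lifts to a motivic period \cite{BrCosmic}, and motivic periods have a weight. We normalize it so that $\zeta^{\mm}(n)$ has weight $n$; this is half the Hodge-theoretic weight. All weights in this paper are meant in this sense.

Call $G$ \emph{primitive in dimension $2k$} if $N=kh$, and if every non-empty strict subgraph $\gamma$ has more than $kh_\gamma$ edges, where $h_\gamma$ is its number of loops. This is the condition for \eqref{period} to converge with $f=1$, and we denote the resulting motivic period by $P^{\mm}(G)$. In $\phi^4$ theory $k=2$ and the vertices have degree at most four. In $\phi^3$ theory $k=3$ and they have degree at most three. Brown and Schnetz \cite{ZZ} proved that the period of the $h$-loop zig-zag graph $Z_h$ of $\phi^4$ theory is a rational multiple of $\zeta(2h-3)$. Conjecture 1(4) of \cite{BoS} asserts that $2h-3$ is also the maximal weight of the motivic $\phi^3$ periods with at most $h$ loops.

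For $h\geq 6$, take two vertices $i$ and $i'$ for each $i\in\Z/(h+1)\Z$, and join $i'$ to $i$, $i+1$ and $i+3$. This gives a cubic graph, which is the Heawood graph if $h=6$ and the M\"obius--Kantor graph if $h=7$. Let $Y_h$ be the result of deleting the vertex $0$. It has $3h$ edges and $h$ loops.

\begin{thm}\label{mainthm}
For every $h\geq 3$, the maximal weight of a motivic Feynman period with $h$ loops is
\begin{equation}\label{maxweight}
\max\{2h-3,\ 3h-10\}\ .
\end{equation}
The period $P^{\mm}(Z_h)$ has weight $2h-3$. For $h\geq 6$ the graph $Y_h$ is a primitive $\phi^3$ graph, and $P^{\mm}(Y_h)$ has weight $3h-10$.
\end{thm}

The two expressions in \eqref{maxweight} agree at $h=7$, so the calculations up to seven loops could not have detected the second one.

\begin{cor}\label{corphi3}
For $h\geq 7$ the maximal weight of the motivic $\phi^3$ periods with at most $h$ loops is $3h-10$. Thus the weight conjecture of Borinsky and Schnetz fails for all $h\geq 8$. Moreover, $P^{\mm}(Y_h)$ is not a linear combination of motivic periods of primitive $\phi^4$ graphs with fewer than $(3h-7)/2$ loops.
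\end{cor}

The first counterexample is $Y_8$, whose period has weight $14$.

Previous results in this direction are of two kinds. On the one hand, a general graph with $N$ edges is known to lose two units of weight compared with the dimension $N-1$ of the integral. This appears as the divisibility of the point count of the graph hypersurface by $q^2$ \cite{SchFq}, and was proved for the cohomology of its complement by Brown and Doryn \cite{BD}. For $\phi^4$ graphs it gives $2h-3$. For a cubic graph with $3h-3$ edges it gives $3h-6$, and we need to find four more units. On the other hand, the known lower bounds for the weight of a period come mainly from evaluating it \cite{ZZ,PS,BoS}. We do not evaluate $P^{\mm}(Y_h)$. We change variables until its integrand is a product of logarithmic differentials, whose cohomology class has a single Hodge type. The weight can then be read off, because the integral is positive.

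\subsection{An upper bound, and zig-zags in higher dimensions}
Theorem \ref{mainthm} is deduced from two more general results.

\begin{defn}
A \emph{configuration} $\CC$ of rank $r$ is a finite family $(v_e)_{e\in E}$ of non-zero vectors which span $\Q^r$. Its polynomial is
$$
\Psi_\CC=\det\Big(\sum_{e\in E}\alpha_e\,v_ev_e^T\Big)\ ,
$$
and its \emph{dimension} $d$ is the dimension of the span of the symmetric matrices $v_ev_e^T$.
\end{defn}

If $G$ has no bridges, its edges, viewed as linear forms on $H_1(G)$, are a configuration of rank $h$ with polynomial $\Psi_G$. If $G$ has $n$ vertices and no self-loops, the rows of its reduced incidence matrix are a configuration of rank $n-1$ with polynomial $\Phi_G$. Set
\begin{equation}\label{wdef}
w(d,r)=\max_{m\geq 1}\,\big(\min\{d,mr\}-m(m-1)\big)-1\ ,
\end{equation}
the maximum being over integers $m$. The following is proved in \S3.

\begin{thm}\label{upperthm}
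Let $\CC$ be a configuration of rank $r$ and dimension $d$. Every absolutely convergent integral $\int_\Delta f\,\Omega/\Psi_\CC^k$, with $f$ a Laurent polynomial over $\Q$, is a period of a mixed Hodge structure whose Hodge types $(p,q)$ satisfy $p,q\leq w(d,r)$. Its motivic version has weight at most $w(d,r)$.
\end{thm}

\begin{defn}
Let $k\geq 2$ and $n\geq 2k$. The \emph{zig-zag graph in dimension $2k$} is the graph $Z_{k,n}$ with vertices $1,\ldots,n$, in which $i\neq j$ are joined if
$$
|i-j|\leq k\qquad\hbox{or}\qquad |i-j|\geq n+1-k\ .
$$
It has $k(n-1)$ edges. Set
\begin{equation}\label{Ikn}
I_{k,n}=\int_\Delta\frac{\Omega}{\Phi_{Z_{k,n}}^k}=\int_\Delta\frac{\prod_e\alpha_e^{k-2}\ \Omega}{\Psi_{Z_{k,n}}^k}\ .
\end{equation}
\end{defn}

The two integrals are exchanged by $\alpha_e\mapsto1/\alpha_e$. Here and below, domains are oriented so that such integrals are positive. The graph $Z_{k,n}$ is the $k$th power of a cycle of length $n+1$ with one vertex removed, and $Z_{2,h+1}$ is the usual zig-zag $Z_h$. The following is proved in \S4.

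\begin{thm}\label{lowerthm}
The integral $I_{k,n}$ converges. Its motivic version $I^{\mm}_{k,n}$ is non-zero and of pure Hodge type $(w,w)$, where
$$
w=k(n-k)-1\ .
$$
In particular its weight is exactly $w$.
\end{thm}

Theorem \ref{mainthm} is obtained from these in \S5, by identifying $P^{\mm}(Y_h)$ with $I^{\mm}_{3,h}$. If one fixes the number of vertices instead of the number of loops, all values of $k$ are needed.

\begin{cor}\label{corvertices}
The maximal weight of a motivic Feynman period of a graph with $n\geq 4$ vertices is $\lfloor n^2/4\rfloor-1$.
\end{cor}

\subsection{Some remarks}
Brown has conjectured that $h$-loop amplitudes in dimension $D$ have weight at most $Dh/2$ \cite{BrICMP}. For the periods \eqref{period}, theorem \ref{mainthm} shows that this rate of growth is correct when $D=6$, and that raising the dimension further does not raise the maximal weight.

The smallest zig-zag in dimension $2k$ is the complete graph $K_{2k}$. The integral $I_{k,2k}$ is then the invariant volume of the principal Voronoi cell of quadratic forms in $2k-1$ variables, which arises in the theory of canonical integrals \cite{BrInv}. Its weight is $k^2-1=3+5+\cdots+(2k-1)$. The two values that we know of agree with this: $I_{2,4}=6\zeta(3)$, and $I_{3,6}$ is a multiple zeta value of weight $8$ \cite{BoS,BrInv}.

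We do not know if the numbers $I_{k,n}$ are multiple zeta values in general. A logarithmic integrand does not guarantee this \cite{BDuhr}. Nor do we settle the conjectures that $\phi^4$ periods \cite{PS} and $\phi^3$ periods \cite{BoS} are closed under the Galois coaction, or that every $\phi^3$ period occurs in $\phi^4$ theory \cite{BoS}. Corollary \ref{corphi3} says that the last of these can only hold if the loop order is allowed to grow by a factor of about $3/2$.

\section{Preliminaries}

\subsection{Reminders on motivic periods}
We work in the category of Betti and de Rham realizations of \cite{BrNotes}. Its ring of motivic periods $\Pm$ is spanned by symbols $[M,\sigma,\omega]^{\mm}$, where $\sigma\in M_B^\vee$ and $\omega\in M_{dR}$. These are subject to bilinearity and to functoriality in $M$, and are multiplied using the tensor product. Integration defines a ring homomorphism $\Pm\rightarrow\C$.

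Every mixed Hodge structure has a Deligne splitting $M_\C=\bigoplus I^{p,q}$, for which
$$
F^a=\bigoplus_{p\geq a}I^{p,q}\ ,\qquad W_a=\bigoplus_{p+q\leq a}I^{p,q}\ .
$$
It is compatible with morphisms and tensor products (see \cite{PeSt}). Applying it to the entry $\omega$ therefore makes $\Pm\otimes\C$ into a bigraded algebra. A motivic period is \emph{of type $(p,q)$} if it is homogeneous of that bidegree. The \emph{weight} of a non-zero motivic period is the largest value of $(p+q)/2$ among its non-zero components. Equivalently, it is the least $w$ for which the period lies in $W_{2w}\Pm$.

\subsection{Convergent integrals and changes of variables}
We shall change variables in motivic periods many times, so we record why this is allowed. The argument is standard; compare \cite{HM}. Semi-algebraic sets and maps are defined over $\Q$, and subsets of lower dimension are discarded without comment.

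Let $X$ be a variety over $\Q$ of pure dimension $n$, and let $\sigma$ be an oriented open semi-algebraic set of smooth real points of $X$. Let $\omega$ be a rational $n$-form with $\int_\sigma|\omega|<\infty$. A \emph{model} consists of a smooth projective variety $\overline X$ birational to $X$, and closed subsets $A,B$ of dimension less than $n$, such that $\omega$ is regular outside $A$, the closure of $\sigma$ does not meet $A$, and the chain $\sigma$ has its boundary in $B$. A model defines a motivic period
\begin{equation}\label{motint}
\int^{\mm}_\sigma\omega=[H^n(\overline X\backslash A,B\backslash A),\sigma,\omega]^{\mm}\ .
\end{equation}

\begin{lem}\label{lemchange}
There is a model in which $A$ is the polar divisor of $\omega$ and $A+B$ is a strict normal crossing divisor. The period \eqref{motint} does not depend on the model. It is additive in $\sigma$, multiplicative for products, and invariant under semi-algebraic changes of variables which preserve the orientation.
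\end{lem}

\begin{proof}
Shrink $X$ until it is smooth, $\omega$ is regular, and $\sigma$ is a union of connected components of $X(\R)$. Compactify $X$ by a strict normal crossing divisor. Let $A$ be the union of the components along which $\omega$ has a pole, and $B$ the union of the others. Near any point of its closure, $\sigma$ is a union of orthants. If such a point were on $A$, one of these orthants would have a facet in $A$, and $\int_\sigma|\omega|$ would diverge. So this is a model.

Enlarging $B$ in a model does not change \eqref{motint}, by functoriality. Now let $g:\sigma\rightarrow\sigma'$ be an orientation-preserving semi-algebraic diffeomorphism with $g^*\omega'=\omega$, and choose a model for each side. Let $\widetilde X$ be a resolution of the Zariski closure of the graph of $g$ in $\overline X\times\overline X{}'$. The graph lifts to a Zariski dense chain $\widetilde\sigma$ in $\widetilde X$, so $\omega$ and $\omega'$ have the same pull-back $\widetilde\omega$. Let $\widetilde A$ be the union of the preimages of $A$ and $A'$; it does not meet the closure of $\widetilde\sigma$. Choose a hypersurface $\widetilde B$ containing the boundary of $\widetilde\sigma$, and enlarge $B$ and $B'$ to contain its images. The two projections are then maps of pairs which send $\widetilde\sigma$ to $\sigma$ and to $\sigma'$. Both motivic periods are therefore equal to the one defined by $(\widetilde X,\widetilde A,\widetilde B)$.

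Taking $g$ to be the identity shows independence of the model. Additivity follows by using a common model, and multiplicativity from the K\"unneth formula.
\end{proof}

Integrands involving square roots, or other semi-algebraic functions, are covered by taking $X$ to be the Zariski closure of the graph of these functions.

We write $\doteq$ for equality up to a non-zero rational factor. The integral of a polynomial over $[0,1]$ is a period of $H^1(\A^1,\{0,1\})=\Q(0)$, so it is motivically a rational number. The same then holds for the volume of the standard simplex. Let $\pi^{\mm}=\int^{\mm}_\R dt/(1+t^2)$. This is a non-zero period of the rank one object $H^1(\Pro^1\backslash\{\pm i\})$, so it is invertible and of type $(1,1)$. Polar coordinates in $\lfloor a/2\rfloor$ coordinate planes show that the motivic volumes of the unit ball and the unit sphere in $\R^a$ satisfy
\begin{equation}\label{sphere}
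\mathrm{vol}^{\mm}(B^a)\doteq\mathrm{vol}^{\mm}(S^{a-1})\doteq(\pi^{\mm})^{\lfloor a/2\rfloor}\ .
\end{equation}

\subsection{Logarithmic forms}
It is a familiar principle in the study of amplitudes that logarithmic integrands give integrals of uniform weight \cite{ABCT}. For the Hodge theory behind it, see \cite{BDup}. We need the following version.

\begin{lem}\label{lemdlog}
In \eqref{motint}, suppose that on each component of $X_\C$ the form $\omega$ is a constant multiple of $d\log f_1\wedge\ldots\wedge d\log f_n$ for some rational functions $f_i$. Then $\int^{\mm}_\sigma\omega$ is of type $(n,n)$.
\end{lem}

\begin{proof}
Take a normal crossing model as in lemma \ref{lemchange}, and let $M=H^n(\overline X\backslash A,B\backslash A)$. It is computed by the complex $\Omega^\bullet(\log(A+B))(-B)$, so $F^nM=H^0(\overline X,\Omega^n(A))$. A product of logarithmic differentials has at most a simple pole along any divisor. Hence $[\omega]\in F^nM=\bigoplus_qI^{n,q}$.

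Let $U$ be a dense open subset of $\overline X_\C\backslash(A\cup B)$ on which the $f_i$ are invertible. Restriction $M\rightarrow H^n(U)$ is injective on $F^n$, because non-zero logarithmic forms have non-zero cohomology classes \cite{Del}. On each component of $U$, the image of $[\omega]$ is pulled back from $H^n(\mathbb G_m^n)=\Q(-n)$, and so it lies in $I^{n,n}$. Since restriction respects the splitting, the components of $[\omega]$ in $I^{n,q}$ vanish for $q\neq n$.
\end{proof}

\subsection{The motive of a configuration}\label{sectblowup}
Let $\CC=(v_e)_{e\in E}$ have rank $r$, and let $N=|E|$. For $F\subset E$, write $\langle F\rangle$ for the span of the $v_e$ with $e\in F$, and $\rk F$ for its dimension. The set $F$ is a \emph{flat} if it contains every $e$ with $v_e\in\langle F\rangle$. A flat is \emph{proper} if it is neither empty nor $E$. Let $\Pro^F\subset\Pro^E$ be the subspace on which $\alpha_e=0$ for $e\notin F$. Note that $\Psi_\CC$ vanishes on $\Pro^F$ whenever $F$ is a proper flat.

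Blow up the strict transforms of the $\Pro^F$, for all proper flats $F$, in order of increasing dimension. Since flats are closed under intersection, this is an instance of the construction in \cite[\S5]{BrCosmic}. The result is a smooth projective toric variety $P$. Its boundary $B$ consists of one divisor $D_F$ for each proper flat, together with the strict transforms of those coordinate hyperplanes which are not among the $D_F$. A collection of divisors $D_F$ meets if and only if the flats form a chain.

Consider a chain of flats
$$
\emptyset=F_0\subsetneq F_1\subsetneq\ldots\subsetneq F_s\subsetneq F_{s+1}=E\ ,\qquad s\geq 0\ .
$$
Put $E_i=F_i\backslash F_{i-1}$, and let $\CC_i$ be the configuration $(v_e)_{e\in E_i}$ in $\langle F_i\rangle/\langle F_{i-1}\rangle$. The points of $P$ which lie on $D_{F_1},\ldots,D_{F_s}$ and on no other $D_F$ form the \emph{stratum} of the chain. It is the product, over $i$, of the complements in $\Pro^{E_i}$ of the subspaces belonging to proper flats of $\CC_i$. Coordinates near the stratum are given by
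$$
\alpha_e=t_1\cdots t_{i-1}\,\beta_e\qquad\hbox{for }e\in E_i\ ,
$$
where one $\beta_e$ in each block is set to $1$, and $D_{F_i}=\{t_i=0\}$.

By the Cauchy--Binet formula, $\Psi_\CC$ is a sum with positive coefficients of the monomials $\prod_{e\in T}\alpha_e$, where $T$ indexes a basis of $\Q^r$. A basis has at least $r-\rk F_i$ elements outside $F_i$. Equality holds for all $i$ exactly when $T$ is a union of bases of the $\CC_i$. Therefore, for some constant $c>0$,
\begin{equation}\label{factor}
\Psi_\CC=\prod_{i=1}^st_i^{\,r-\rk F_i}\ \Big(c\prod_{i=1}^{s+1}\Psi_{\CC_i}(\beta)+O(t_1,\ldots,t_s)\Big)\ .
\end{equation}
Let $Y\subset P$ be the strict transform of $\{\Psi_\CC=0\}$, and write $U(\CC)=\Pro^E\backslash\{\Psi_\CC=0\}$. By \eqref{factor}, the complement of $Y$ in the stratum is $\prod_iU(\CC_i)$. Define
$$
\mot(\CC)=H^{N-1}(P\backslash Y,B\backslash Y)\ .
$$
When $\Psi_\CC=\Psi_G$ this is the graph motive of \cite{BEK,BrCosmic}.

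\begin{lem}\label{lemmodel}
The triple $(P,Y,B)$ is a model for every absolutely convergent integral $\int_\Delta f\,\Omega/\Psi_\CC^k$ with $f$ a Laurent polynomial. If $N=kr$, then $\int_\Delta\Omega/\Psi_\CC^k$ converges if and only if $|F|<k\rk F$ for every proper flat $F$.
\end{lem}

\begin{proof}
At a point of the closure of $\Delta$, the $\beta_e$ with $e\in E_i$ are non-negative and are not supported in a proper flat of $\CC_i$. So $\Psi_{\CC_i}(\beta)>0$, and the closure of $\Delta$ does not meet $Y$. The integrand has its poles in $Y\cup B$, and the closure of $\Delta$ has a facet in each component of $B$. The integral therefore converges absolutely if and only if there is no pole along $B$. This proves the first statement. In the coordinates above, $\Omega$ vanishes to order $N-|F|-1$ along $D_F$. By \eqref{factor}, the order of $\Omega/\Psi_\CC^k$ there is $k\rk F-|F|-1$, which gives the second.
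\end{proof}

In particular, \eqref{motint} agrees with the motivic Feynman periods of \cite{BrCosmic}. For $\Psi_G$, the complements of the flats are the bridgeless subgraphs, and the condition in the lemma says that $G$ is primitive.

\section{Proof of theorem \ref{upperthm}}

\subsection{The lowest Hodge degree}
For a mixed Hodge structure $H$, let $\lambda(H)$ be the least $p$ with $\gr_F^pH\neq0$, and let $\lambda(0)=\infty$. For a complex variety $X$ put $\lambda(X)=\lambda(H_c^\bullet(X))$, using cohomology with compact supports in all degrees. Then $\lambda(X)\geq0$, and
$$
\lambda(X\times X')=\lambda(X)+\lambda(X')\ ,\qquad\lambda(\A^a)=a\ ,\qquad\lambda(\A^a\backslash\A^b)=b\quad\hbox{for }b<a\ .
$$
The functor $\gr_F^p$ is exact. The localization sequences therefore give the following rule.
\begin{itemize}
\item[$(*)$] If $X$ is filtered by closed subsets with successive differences $X_i$, then $\lambda(X)\geq\min_i\lambda(X_i)$. Equality holds if the minimum is attained for only one $i$.
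\end{itemize}
If an involution of $X$ preserves the $X_i$, the same rule holds for $\lambda^-(X)$, which we define using the $(-1)$-eigenspace of $H_c^\bullet(X)$. Of course $\lambda^-(X)\geq\lambda(X)$.

Fix a linear space $L$ of complex symmetric $r\times r$ matrices, of dimension $d\geq1$. Let $L_\rho\subset L$ be the locus of matrices of rank $\rho$, and set
\begin{equation}\label{bdef}
b=d-1-w(d,r)=\min_{m\geq1}\,\big(m(m-1)+\max\{0,d-mr\}\big)\ .
\end{equation}

\begin{prop}\label{proplinear}
We have $\lambda(L_r)\geq b$.
\end{prop}

No assumption is made on how $L$ meets the rank strata, and $L_r$ can be very complicated \cite{BB}. To prove the proposition we compare the $L_\rho$ with one another. For $m\geq1$ define
$$
Q_m=\big\{(S,u,u',x,y)\in L\times\C^{r\times m}\times\C^{r\times m}\times\C\times\C\ :\ \tr(u^TSu')+xy=1\big\}\ .
$$
Let $\iota$ exchange the first columns of $u$ and $u'$. If $r$ is even, let it also exchange $x$ and $y$. Since $S$ is symmetric, $\iota$ is an involution of $Q_m$.

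The equation of $Q_m$ is linear in $(u',y)$. So $Q_m$ is a bundle of affine spaces $\A^{mr}$ over the complement of
$$
K_m=\{(S,u,x)\ :\ Su=0,\ x=0\}
$$
in the affine space $L\times\C^{r\times m}\times\C$. We estimate $\lambda^-(Q_m)$ in two ways.

\subsection{Projecting to the vectors}

\begin{lem}\label{lemvectors}
If $mr<d$, then $\lambda^-(Q_m)\geq mr+b$.
\end{lem}

\begin{proof}
Stratify $K_m$ by the rank $i\leq m$ of $u$, and map each stratum to the Grassmannian of $i$-planes by taking the column space $W$ of $u$. A symmetric matrix vanishes on $W$ if it satisfies $ir-\binom i2$ linear conditions. So the possible $S$ form a linear space of dimension at least $d-ir+\binom i2$. The possible $u$ form the variety of $i\times m$ matrices of rank $i$. Choosing the rows one at a time shows that this has $\lambda\geq0+1+\cdots+(i-1)=\binom i2$.

After stratifying the Grassmannian, both families become products. By $(*)$,
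$$
\lambda(K_m)\geq\min_{0\leq i\leq m}\big(d-ir+i(i-1)\big)\geq b\ .
$$
The ambient affine space has dimension greater than $b$, so the complement of $K_m$ also has $\lambda\geq b$. Hence $\lambda^-(Q_m)\geq\lambda(Q_m)\geq mr+b$.
\end{proof}

\subsection{Projecting to the matrices}
Let $Q_{m,\rho}$ be the part of $Q_m$ which lies over $L_\rho$, for $0\leq\rho\leq r$.

\begin{lem}\label{lemmatrices}
If $r-\rho$ is odd, then $\lambda^-(Q_{m,\rho})=\infty$. If $r-\rho=2j$, then
$$
\lambda^-(Q_{m,\rho})=mr+2mj+\lambda(L_\rho)\ .
$$
\end{lem}

\begin{proof}
Over $L_\rho$, the variety $K_m$ is a subbundle of rank $m(r-\rho)$ in a vector bundle of rank $mr+1$. Localization gives a long exact sequence of mixed Hodge structures, in which we omit the shifts of degree:
\begin{equation}\label{les}
\rightarrow H_c^\bullet(L_\rho)\big(-mr-m(r-\rho)\big)\rightarrow H_c^\bullet(Q_{m,\rho})\rightarrow H_c^\bullet(L_\rho)(-2mr-1)\rightarrow\ .
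\end{equation}
Each fibre of $Q_{m,\rho}\rightarrow L_\rho$ is the product of an affine space with a smooth affine quadric in $2m\rho+2$ variables. Its compactly supported cohomology has rank one in the top degree and in one lower degree, and vanishes otherwise. These two groups give the right and left terms of \eqref{les}, respectively. In other words, \eqref{les} is the two-row Leray spectral sequence of this map, and so it is compatible with $\iota$.

The involution preserves each fibre and acts trivially on its top cohomology. The quadric has the homotopy type of a sphere, so an orthogonal transformation acts on the lower group by its determinant. Modulo the radical of the quadratic form, $\iota$ exchanges $\rho$ pairs of coordinates if $r$ is odd, and $\rho+1$ pairs if $r$ is even. Its determinant is thus $-1$ exactly when $r-\rho$ is even.

The $(-1)$-eigenspace of $H_c^\bullet(Q_{m,\rho})$ is therefore zero if $r-\rho$ is odd, and is the left term of \eqref{les} if $r-\rho$ is even.
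\end{proof}

\subsection{A Newton polygon}

\begin{proof}[Proof of proposition \ref{proplinear}]
Put $a_j=\lambda(L_{r-2j})$ for $0\leq j\leq r/2$, and suppose that $a_0<b$. For real $z\geq0$ let
$$
\psi(z)=\min_j\,(a_j+2jz)\ .
$$
This function is concave and piecewise linear, its slopes are non-negative even integers, and $0\leq\psi\leq a_0$.

Let $\mu=\lceil d/r\rceil$, and let $m$ be an integer with $1\leq m<\mu$, so that $mr<d$. Suppose that the minimum defining $\psi(m)$ were attained for only one $j$. Then lemma \ref{lemmatrices} and $(*)$ would give
$$
\lambda^-(Q_m)=mr+\psi(m)\leq mr+a_0<mr+b\ ,
$$
contradicting lemma \ref{lemvectors}. So the minimum is attained at least twice, and the slope of $\psi$ drops by at least $2$ at each of the points $1,\ldots,\mu-1$.

It follows that the slope on $(m-1,m)$ is at least $2(\mu-m)$. Therefore
$$
a_0\geq\psi(\mu-1)\geq\sum_{m=1}^{\mu-1}2(\mu-m)=\mu(\mu-1)\geq b\ ,
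$$
where the last step is the term $m=\mu$ of \eqref{bdef}. This is a contradiction.
\end{proof}

\begin{cor}\label{corU}
If $\CC$ has rank $r$ and dimension $d$, then $\gr_F^pH^\bullet(U(\CC))=0$ for all $p>w(d,r)$.
\end{cor}

\begin{proof}
Let $L$ be the complex span of the $v_ev_e^T$, and let $U\subset\Pro(L)$ be the projectivization of $L_r$. Then $U(\CC)$ is a bundle of affine spaces over $U$, and has the same cohomology. The variety $L_r$ is the complement of the zero section in a line bundle over $U$, whose total space has $\lambda=\lambda(U)+1$. By localization, $\lambda(U)=\lambda(L_r)\geq b$. Now apply Poincar\'e duality on $U$, which is smooth of dimension $d-1$.
\end{proof}

\subsection{Adding the boundary}
Put $g(d,r)=w(d,r)+1$. This is non-decreasing in $d$, and
\begin{equation}\label{superadd}
g(d_1,r_1)+g(d_2,r_2)\leq g(d_1+d_2,r_1+r_2)\ .
\end{equation}
Indeed, suppose that the maxima in \eqref{wdef} are attained at $m_1$ and $m_2$, and let $m$ be the larger of the two. Then
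$$
\min\{d_1,m_1r_1\}+\min\{d_2,m_2r_2\}\leq\min\{d_1+d_2,\,m(r_1+r_2)\}\ ,
$$
while $m_1(m_1-1)+m_2(m_2-1)\geq m(m-1)$.

For a chain of flats as in \S\ref{sectblowup}, let $\CC_i$ have rank $r_i$ and dimension $d_i$. Then $\sum r_i=r$. The span of the $v_ev_e^T$ with $e\in F_i$ maps onto the corresponding span for $\CC_i$, and the matrices with $e\in F_{i-1}$ lie in the kernel. Hence $\sum d_i\leq d$.

By the spectral sequence for relative cohomology, every Hodge type of $\mot(\CC)$ occurs in $H^\bullet(\Sigma\backslash Y)$, where $\Sigma$ is either $P$ or an intersection of components of $B$. Cut the smooth variety $\Sigma\backslash Y$ into pieces by intersecting it with the strata of \S\ref{sectblowup}. In the coordinates $(t,\beta)$, the variety $\Sigma$ is defined by the vanishing of some of the $t_i$ and some of the $\beta_e$. So a non-empty piece belonging to a chain of $s$ proper flats is smooth, has codimension $c\leq s$ in $\Sigma$, and has the form
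$$
U(\CC_1')\times\ldots\times U(\CC_{s+1}')\ .
$$
Here $\CC_i'$ is a subfamily of $\CC_i$ which still has rank $r_i$.

By the Gysin sequences, every Hodge type of $H^\bullet(\Sigma\backslash Y)$ occurs in the cohomology of some piece, twisted by $\Q(-c)$. Corollary \ref{corU} and \eqref{superadd} show that such a type $(p,q)$ satisfies
$$
p\leq s+\sum_{i=1}^{s+1}w(d_i,r_i)=\sum_{i=1}^{s+1}g(d_i,r_i)-1\leq w(d,r)\ .
$$
The same bound holds for $q$ by Hodge symmetry. Together with lemma \ref{lemmodel}, this proves theorem \ref{upperthm}.

\section{Proof of theorem \ref{lowerthm}}
Throughout this section $Z=Z_{k,n}$ and $N=k(n-1)$.

\subsection{Convergence}

\begin{lem}
A set $S$ of at least two vertices of $Z$ spans at most $k(|S|-1)$ edges, with equality only if $S$ contains every vertex. Consequently $I_{k,n}$ converges.
\end{lem}

\begin{proof}
If $|S|\leq k$, then $\binom{|S|}{2}<k(|S|-1)$. Suppose that $|S|>k$. Call an edge $ij$ short if $|i-j|\leq k$, and long otherwise. Each vertex of $S$ has at most $k$ short edges to larger vertices of $S$, and the $k$ largest vertices of $S$ have at most $k-1,\ldots,1,0$. The whole graph has $\binom k2$ long edges. So $S$ spans at most
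$$
k(|S|-k)+\binom k2+\binom k2=k(|S|-1)
$$
edges. If equality holds, each of the $|S|-k$ smallest vertices $i$ of $S$ has $i+1,\ldots,i+k\in S$, and so $S$ is an interval. It also spans the long edge from $1$ to $n$. Hence it is the whole vertex set.

A proper flat of the configuration with polynomial $\Phi_Z$ is a disjoint union of connected subgraphs, each induced on a strict subset $S$ of the vertices. Its rank is the sum of the numbers $|S|-1$. Convergence now follows from lemma \ref{lemmodel}.
\end{proof}

\subsection{Position space}
Place the vertices of $Z$ at points $x_1,\ldots,x_n$ of $\R^{2k}$, with $x_n=0$. Thus $x$ ranges over $\R^{2N}$. Write $s_e=|x_i-x_j|^2$ for the squared length of the edge $e=ij$. Fix an edge $e_0$, and let $d\mu=d^{2N}x/ds_{e_0}$ be the induced measure on the hypersurface $s_{e_0}=1$. Define
$$
J=\int_{s_{e_0}=1}\frac{d\mu}{\prod_es_e}\ .
$$
The next lemma is the usual passage to Schwinger parameters, arranged so that it uses only semi-algebraic substitutions.

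\begin{lem}\label{lemposition}
The integral $J$ converges, and $J^{\mm}\doteq(\pi^{\mm})^N\,I^{\mm}_{k,n}$.
\end{lem}

\begin{proof}
Set $\alpha_{e_0}=1$, and consider the integral of $\prod_{e\neq e_0}d\alpha_e\ d^{2N}x$ over the region
$$
\alpha_e>0\ ,\qquad\sum_e\alpha_es_e(x)<1\ .
$$
The quadratic form $\sum_e\alpha_es_e$ is the sum of $2k$ copies of the reduced Laplacian $\Lambda(\alpha)$, whose determinant is $\Phi_Z$. The substitution $x=\Lambda(\alpha)^{-1/2}y$ turns the integral into the product of $I_{k,n}$ and the volume of $B^{2N}$.

Alternatively, put $z_e=\alpha_es_e(x)$ for all $e$. Put $x=\tau^{1/2}x'$, where $\tau=z_{e_0}$, so that $s_{e_0}(x')=1$. Then $d^{2N}x=\tau^{N-1}d\tau\,d\mu(x')$. For fixed $x$ we have $d\alpha_e=dz_e/(\tau s_e(x'))$ for each of the $N-1$ edges $e\neq e_0$. The powers of $\tau$ cancel, and the integral becomes the product of $J$ and the volume of the simplex $z_e>0$, $\sum z_e<1$. Now apply lemma \ref{lemchange} and \eqref{sphere}.
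\end{proof}

\subsection{Distances as coordinates}
Let $\ell=n+1-k$ and $\nu=n-2k=\ell-k-1$. Rename the points as follows:
$$
b_t=x_t\quad(1\leq t\leq\ell)\ ,\qquad a_j=x_{n+1-j}\quad(1\leq j\leq k-1)\ .
$$
The edges of $Z$ are then
\begin{itemize}
\item all pairs $a_ia_j$,
\item the pairs $b_tb_{t'}$ with $|t-t'|\leq k$,
\item the pairs $b_ta_j$ with $t+j\leq k$ or $t+j\geq\ell$.
\end{itemize}
Call $(t,j)$ a \emph{gap} if $k<t+j<\ell$, that is, if $b_ta_j$ is not an edge. There are $(k-1)\nu$ gaps. For each gap put $s_{t,j}=|b_t-a_j|^2$. We shall use the $s_e$ and the $s_{t,j}$ as coordinates.

For $0\leq j\leq k-1$ and $t+j\leq\ell$, consider the $2j$-dimensional simplex
$$
T_{t,j}=\{b_t,\ldots,b_{t+j},\ a_1,\ldots,a_j\}\ .
$$
Let $V_{t,j}$ be $(2j)!$ times its volume, so that $V_{t,0}=1$. All the squared side lengths of $T_{t,j}$ are among our coordinates. The square of $V_{t,j}$ is a Gram determinant, and hence a polynomial in them.

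Begin with the $2k$ points $a_1,\ldots,a_{k-1},b_{\ell-k},\ldots,b_\ell$. Since $a_1=0$, they amount to $p=2k-1$ vectors in $\R^{D}$, with $D=2k$. These are determined by their Gram matrix $\Gamma$ and by the orthonormal frame $O$ obtained from them by the Gram--Schmidt process. In these terms Lebesgue measure is \cite[theorem 2.1.14]{Mu}
$$
2^{-p}\,(\det\Gamma)^{(D-p-1)/2}\,d\Gamma\,dO\ .
$$
In our case the exponent is zero. The entries of $\Gamma$ are related to the squared distances between the $2k$ points by an invertible rational linear map. Choosing the vectors of $O$ one at a time identifies the space of frames with $S^{2k-1}\times\ldots\times S^1$, semi-algebraically and preserving the measure. By \eqref{sphere}, its motivic volume is a non-zero rational multiple of $(\pi^{\mm})^{k^2}$.

Next add the points $b_\nu,b_{\nu-1},\ldots,b_1$ in this order. The point $b_t$ is determined by its squared distances $s_1,\ldots,s_{2k-1}$ to the vertices of $T_{t+1,k-1}$, together with its angle $\theta_t$ around the affine span of that simplex, which has codimension two. We measure the angle from $b_{t+k+1}$. The differences $s_i-s_1$ are affine functions of the projection of $b_t$ to this span, with Jacobian $2^{2k-2}V_{t+1,k-1}$. Polar coordinates in the orthogonal plane then give
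$$
d^{2k}b_t=\frac{ds_1\cdots ds_{2k-1}\,d\theta_t}{2^{2k-1}\,V_{t+1,k-1}}\ .
$$

Each of the coordinates $s_e$ and $s_{t,j}$ has now been used exactly once. The frame $O$ and the angles $\theta_t$ are unconstrained, and do not occur in the integrand of $J$. Therefore
\begin{equation}\label{Jeta}
J^{\mm}\doteq(\pi^{\mm})^{k^2+\nu}\int^{\mm}_R\eta\ ,\qquad
\eta=\bigwedge_{e\neq e_0}\frac{ds_e}{s_e}\ \wedge\ \frac{\bigwedge_{\mathrm{gaps}}ds_{t,j}}{\prod_{t=2}^{\nu+1}V_{t,k-1}}\ ,
\end{equation}
where $R$ is the semi-algebraic set of values taken by the coordinates when $s_{e_0}=1$.

\subsection{Dihedral angles}
The form $\eta$ is rational on the variety $X$ obtained by adjoining all the square roots $V_{t,j}$ to our coordinates.

\begin{lem}\label{lemangles}
On $X_\C$, the form $\eta$ is a constant multiple of a product of logarithmic differentials of rational functions.
\end{lem}

\begin{proof}
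Let $(t,j)$ be a gap. Removing $b_t$ and $a_j$ from $T_{t,j}$ leaves the face $T_{t+1,j-1}$, which has codimension two. Let $\varphi_{t,j}\in(0,\pi)$ be the dihedral angle of $T_{t,j}$ along this face. Let $y$ and $y'$ be the distances of $b_t$ and $a_j$ from the span of the face, and let $\delta$ be the distance between their projections to it. Then
\begin{equation}\label{cosine}
s_{t,j}=\delta^2+y^2+y'^2-2yy'\cos\varphi_{t,j}\ ,\qquad V_{t,j}=V_{t+1,j-1}\,yy'\sin\varphi_{t,j}\ .
\end{equation}
The quantities $\delta^2$, $y^2$ and $y'^2$ are rational functions of the squared side lengths of $T_{t,j}$ other than $s_{t,j}$. Hence
$$
\frac{\partial\varphi_{t,j}}{\partial s_{t,j}}=\frac{1}{2yy'\sin\varphi_{t,j}}=\frac{V_{t+1,j-1}}{2\,V_{t,j}}\ .
$$

The angle $\varphi_{t,j}$ can depend on another gap variable $s_{t',j'}$ only if $t'\geq t$ and $j'\leq j$. So if the gaps are ordered by the value of $j-t$, the Jacobian matrix of the angles with respect to the gap variables is triangular. Group its diagonal entries according to $c=t+j$, which runs from $k+1$ to $\ell-1$. For each $c$ the product telescopes:
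$$
\prod_{j=1}^{k-1}\frac{V_{c-j+1,j-1}}{V_{c-j,j}}=\frac{V_{c,0}}{V_{c-k+1,k-1}}=\frac{1}{V_{c-k+1,k-1}}\ .
$$
As $c$ varies, $c-k+1$ runs from $2$ to $\nu+1$. These are precisely the denominators in \eqref{Jeta}, and so
$$
\eta=2^{(k-1)\nu}\bigwedge_{e\neq e_0}d\log s_e\ \wedge\bigwedge_{\mathrm{gaps}}d\varphi_{t,j}\ .
$$
Finally, \eqref{cosine} shows that $yy'e^{\pm i\varphi_{t,j}}$ are rational functions on $X_\C$. So is their ratio $e^{2i\varphi_{t,j}}$, and its logarithmic differential is $2i\,d\varphi_{t,j}$.
\end{proof}

\subsection{Proof of purity}
The form $\eta$ has degree $N-1+(k-1)\nu$. By lemmas \ref{lemangles} and \ref{lemdlog}, the motivic integral of $\eta$ is of type $(a,a)$, with $a$ equal to this degree. Lemma \ref{lemposition} and \eqref{Jeta} give
$$
I^{\mm}_{k,n}\doteq(\pi^{\mm})^{k^2+\nu-N}\int_R^{\mm}\eta\ .
$$
This is of type $(w,w)$, where
$$
w=(k^2+\nu-N)+(N-1+(k-1)\nu)=k^2+k\nu-1=k(n-k)-1\ .
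$$
It is non-zero because $I_{k,n}>0$. Theorem \ref{lowerthm} is proved.

\section{Proof of the weight theorem}
It remains to bring the six-dimensional zig-zags into $\phi^3$ theory. This is done by the classical star--triangle identity, as used for $\phi^3$ periods in \cite{BoS}. In parametric space it is a change of variables, so it holds motivically.

\begin{prop}\label{propstar}
For $h\geq6$, the graph $Y_h$ is primitive in dimension six and $P^{\mm}(Y_h)=I^{\mm}_{3,h}$.
\end{prop}

\begin{proof}
The differences between the elements of $\{0,1,3\}$ are $1$, $2$ and $3$, and $h+1\geq7$. So every pair of elements of $\Z/(h+1)\Z$ at cyclic distance at most three lies in exactly one of the triples $\{i,i+1,i+3\}$. The graph $Z=Z_{3,h}$ is therefore obtained from $Y_h$ by deleting each primed vertex and joining its neighbours in pairs. Three of the primed vertices have degree two, and give single edges. The others have degree three, and give triangles.

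At a primed vertex with edge variables $\alpha_1,\alpha_2,\alpha_3$, put
$$
\kappa=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3\ ,\qquad c_i=\alpha_i/\kappa\ .
$$
Assign $c_i$ to the side of the triangle which does not meet the $i$th edge. The map $\alpha\mapsto c$ is an involution of the positive octant. Its Jacobian matrix is $\kappa^{-1}(1-\kappa^{-1}\alpha\,\nabla\kappa^T)$, which has determinant $-\kappa^{-3}$ by Euler's identity. So, as measures, $d^3\alpha/\kappa^3=d^3c$.

At a primed vertex with edge variables $\alpha_1,\alpha_2$, put $\kappa=\alpha_1+\alpha_2$, $c=1/\kappa$ and $\tau=\alpha_1/\kappa\in(0,1)$. Then $d^2\alpha/\kappa^3=dc\,d\tau$.

By the matrix-tree theorem, $\Psi_{Y_h}$ is $\prod_e\alpha_e$ times the determinant of the reduced Laplacian with edge weights $1/\alpha_e$. Take the deleted row and column to be those of an unprimed vertex. No two primed vertices are adjacent, so their block of the Laplacian is diagonal. Its entry at a primed vertex is $\kappa$ divided by the product of the adjacent variables. The Schur complement of this block is the reduced Laplacian of $Z$ with edge weights $c$. Thus
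$$
\Psi_{Y_h}(\alpha)=\Phi_Z(c)\prod\kappa\ ,
$$
where the product is over the primed vertices.

Fix the projective scaling by setting $\kappa=1$ at one of the vertices of degree two. Our substitution then transforms $\int_\Delta\Omega/\Psi_{Y_h}^3$ into the product of $I_{3,h}$ and three factors $\int_0^1d\tau$. In particular the integral converges, so $Y_h$ is primitive. The equality of motivic periods follows from lemma \ref{lemchange}.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
Consider a Feynman period \eqref{period} with $f\neq0$. If $e$ were a bridge or a self-loop of $G$, the integrand would be a Laurent polynomial in $\alpha_e$, and the integral would diverge. So $G$ has no such edges, and both $\Psi_G$ and $\Phi_G$ are polynomials of configurations.

The configuration for $\Psi_G$ has rank $h$. The two edges at a vertex of degree two give the same matrix $v_ev_e^T$. After suppressing these vertices we have a graph with $h$ loops and all degrees at least three, which has at most $3h-3$ edges. Hence $d\leq3h-3$, and by theorem \ref{upperthm} the weight is at most $w(3h-3,h)$. For $h\geq3$, the terms $m=1,2,3$ of \eqref{wdef} give
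$$
h-1\ ,\qquad2h-3\ ,\qquad3h-10\ ,
$$
and the later terms are smaller. This proves the upper bound \eqref{maxweight}.

By theorem \ref{lowerthm}, the period $P^{\mm}(Z_h)=I^{\mm}_{2,h+1}$ has weight $2(h-1)-1=2h-3$. By the same theorem and proposition \ref{propstar}, the period $P^{\mm}(Y_h)$ has weight $3(h-3)-1=3h-10$. The first attains the bound for $h\leq7$, and the second for $h\geq7$.
\end{proof}

\begin{proof}[Proof of corollaries \ref{corphi3} and \ref{corvertices}]
Graphs with one or two loops have weight at most one, by theorem \ref{upperthm}. The first two statements of corollary \ref{corphi3} therefore follow from theorem \ref{mainthm}. A primitive $\phi^4$ graph with $h'\geq2$ loops has $2h'$ edges, so its period has weight at most $w(2h',h')=2h'-3$. This is less than $3h-10$ when $h'<(3h-7)/2$, which gives the last statement.

Now let $G$ have $n$ vertices. The substitution $\alpha_e\mapsto1/\alpha_e$ turns \eqref{period} into an integral with denominator $\Phi_G^k$ and a Laurent polynomial as numerator. Theorem \ref{upperthm} with $r=n-1$ bounds its weight by
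$$
\max_{m\geq1}\ m(n-m)-1=\lfloor n^2/4\rfloor-1\ .
$$
By theorem \ref{lowerthm}, this value is attained by $I^{\mm}_{k,n}$ with $k=\lfloor n/2\rfloor$.
\end{proof}

\end{document}
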